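\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
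\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Weierstrass mock modular forms and the group law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11F37, 11G40, 11G05, 11J89}

\begin{abstract}
Alfes, Griffin, Ono and Rolen attached to an elliptic curve $E/\Q$ a weight $1/2$ harmonic Maass form whose coefficients detect the vanishing of the central $L$-values and $L$-derivatives of the quadratic twists of $E$. Their proof rests on the Bruinier--Ono theory of generalized Borcherds products. We give a direct proof. The addition law for the Weierstrass $\zeta$-function reduces each relevant coefficient of the holomorphic part to one value of Eisenstein's completed $\zeta$-function at a Heegner point. The Schneider--Lang criterion then decides whether this value is algebraic.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

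Ramanujan's mock theta functions have integer coefficients, but the coefficients of a general \emph{mock modular form} are much harder to understand. Bruinier and Ono \cite{BO} discovered that in weight $1/2$ their algebraicity is governed by central derivatives of $L$-functions. Alfes, Griffin, Ono and Rolen \cite{AGOR} made this explicit for elliptic curves, by building suitable forms out of the Weierstrass $\zeta$-function. We give a short proof of their theorem which is independent of \cite{BO}.

We write $z=x+iy$ and $\tau=u+iv$ for points of the upper half-plane $\h$, and we put $e(w):=e^{2\pi iw}$ and $q:=e(\tau)$. We count $1$ as a fundamental discriminant, and $\sqrt d:=i\sqrt{|d|}$ if $d<0$. A \emph{harmonic Maass form} of weight $k$ (see \cite{BF}) is a smooth function which transforms with weight $k$, is annihilated by the weight $k$ Laplacian, and has at every cusp an expansion of the shape
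\[
f(\tau)=\sum_{n\gg-\infty}c^+(n)q^n+\sum_{n<0}c^-(n)\Gamma(1-k,4\pi|n|v)q^n .
\]
The operator $\xi_k:=2iv^k\overline{\partial/\partial\bar\tau}$ sends it to the cusp form
\begin{equation}\label{xi}
\xi_kf=-\sum_{n>0}(4\pi n)^{1-k}\,\overline{c^-(-n)}\,q^n .
\end{equation}

Let $E/\Q$ be a strong Weil curve of squarefree conductor $N$, with newform $F_E(z)=\sum a_E(n)e(nz)$. Put $\cE_E(z):=\sum a_E(n)e(nz)/n$, and let $\Lambda_E$ be the period lattice of $\omega:=\dd\cE_E$. We identify $\C/\Lambda_E$ with $E$ by means of $(\wp,\wp')$. The resulting Weierstrass equation is defined over $\Q$, and so is the modular parameterization $\phi_E\colon X_0(N)\to E$ induced by $\cE_E$. Eisenstein found that, for a suitable constant $S$, the function
\begin{equation}\label{Z}
\fZ_E(\z):=\zeta(\Lambda_E;\z)-S\z-\kappa\bar\z,\qquad
\kappa:=\frac{\pi}{\area(\C/\Lambda_E)}=\frac{\deg\phi_E}{4\pi\|F_E\|^2},
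\end{equation}
is $\Lambda_E$-periodic. We regard it as an odd function on $E(\C)$, with the convention $\fZ_E(O):=0$. Following Guerzhoy \cite{Gu} and \cite{AGOR}, we consider
\[
H_E(z):=\fZ_E(\cE_E(z))-M_E(z),
\]
where $M_E\in\Q(X_0(N))$ is any modular function for which the difference extends smoothly across the poles in $\h$. This is a weight $0$ harmonic Maass form (see Lemma~\ref{lem:H}). Our proof is based on the following property of its values. Both $H_E$ and $\phi_E$ are extended additively to divisors.

\begin{theorem}\label{thm:div}
Let $d$ be a fundamental discriminant, and let $Z$ be a divisor on $Y_0(N)$ over $\Qb$ such that
\begin{equation}\label{galois}
Z^\sigma=\frac{\sigma(\sqrt d)}{\sqrt d}\,Z\qquad\text{for all }\sigma\in\Gal(\Qb/\Q).
\end{equation}
Put $P:=\phi_E(Z)\in E(\Qb)$.
\begin{enumerate}
\item We have $H_E(Z)-\fZ_E(P)\in\sqrt d\,\Q$.
\item The number $H_E(Z)/\sqrt d$ is rational if $P$ is a torsion point, and it is transcendental otherwise.
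\end{enumerate}
\end{theorem}

The weight $1/2$ form $f_E$ of \cite{AGOR} is the integral of $H_E$ against a theta kernel which depends on an auxiliary fundamental discriminant $\Delta$ (see \eqref{lift}). We state their theorem here for prime conductor, where $f_E$ can be viewed as a scalar valued form with coefficients $c_E^\pm(n)$. Theorem~\ref{thm:general} covers all squarefree conductors and both signs, and it includes the exact formula for the central values.

\begin{theorem}[{\cite[Theorem 1.4]{AGOR}}]\label{thm:prime}
Let $N=p$ be prime, and let $E$ have root number $-1$. Then $f_E$ is a harmonic Maass form of weight $1/2$ on $\Gamma_0(4p)$. Let $\Delta$ be chosen so that $\xi_{1/2}f_E\neq0$, and let $d$ be a fundamental discriminant with $\leg dp=1$.
\begin{enumerate}
\item For $d<0$, we have $L(E_d,1)=0$ exactly when $c_E^-(d)=0$.
\item For $d>0$, the coefficient $c_E^+(d)$ is rational if $L'(E_d,1)=0$, and it is transcendental otherwise.
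\end{enumerate}
\end{theorem}

The proof in \cite{AGOR} computes the lifts of Poincar\'e series and of an Eisenstein series, deduces that $f_E$ has a rational principal part, and then appeals to Theorems 7.6 and 7.8 of \cite{BO}. Those theorems need a second, regularized, theta lift and the Fourier expansions of the resulting differentials of the third kind. They also need the transcendence theorem of Waldschmidt and Scholl for such differentials on $X_0(N)$, Hecke operators on harmonic Maass forms, twisted Borcherds products, and a twisted Gross--Kohnen--Zagier theorem. The lift has since been generalized, and its full Fourier expansion is known \cite{AS}. As far as we know, its later applications to $L$-derivatives (see \cite{AM}) still pass through \cite{BO}.

None of these steps is needed here, and we never compute the principal part of $f_E$. The coefficient $c_E^+(d)$ is the value of $H_E/\sqrt d$ on a Heegner divisor satisfying \eqref{galois}. Theorem~\ref{thm:div} therefore leads directly to the Gross--Zagier formula.

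\begin{remark}
Besides standard facts on elliptic functions, modular curves and quadratic forms, we quote four results. One is the Schneider--Lang criterion in one variable. The other three are also used in the earlier proof: the transformation law of the theta kernel, the Waldspurger-type formula for cycle integrals of $F_E$, and the Gross--Zagier formula. They are stated in Section~\ref{sec:prelim}, and none of them involves harmonic Maass forms.
\end{remark}

\begin{remark}
The closest earlier result is due to Bruinier \cite{Br}. He expressed these coefficients, modulo $\Q$, by periods of differentials of the third kind on $E$. His period quotient is essentially $\fZ_E(P)$, but he obtains it from the lift of \cite{BO}. Bruinier and Li \cite{BL} treat weight $0$ harmonic Maass forms as functionals on generalized Jacobians, which is related in spirit to Theorem~\ref{thm:div}~(1). Lemma~\ref{lem:trans} and the method of its proof are due to Waldschmidt \cite{Wa}; see \cite{BK} for abelian varieties. The coefficient formulas in Section~\ref{sec:lift} are known from \cite{AGOR,AS}, which build on \cite{KS,BF}. We prove the part we need by a shortened form of those arguments.
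\end{remark}

Section~\ref{sec:weier} contains the proof of Theorem~\ref{thm:div}. Section~\ref{sec:prelim} collects the classical material, and Section~\ref{sec:lift} treats the theta lift. The general theorem is stated and proved in Section~\ref{sec:general}, and two examples follow in Section~\ref{sec:ex}.

\section{Weierstrass functions and the proof of Theorem~\ref{thm:div}}\label{sec:weier}

\subsection{The addition law}
Let $\beta$ be a function on a set on which $\Gal(\Qb/\Q)$ acts. We call $\beta$ \emph{equivariant} if its values are algebraic and $\beta(X^\sigma)=\sigma(\beta(X))$ for all $X$ and $\sigma$.

\begin{lemma}\label{lem:H}
A function $M_E$ as above exists. For every choice of it, $H_E$ is a weight $0$ harmonic Maass form on $\Gamma_0(N)$ with $\bar\partial H_E=-\kappa\bar\omega$, and $H_E-\fZ_E\circ\phi_E$ is equivariant on $Y_0(N)(\Qb)$.
\end{lemma}

\begin{proof}
Let $R:=-\wp'/(2\wp)\in\Q(E)$. Then $\zeta-R$ is holomorphic near $0$ and vanishes at $0$. So we require that $R\circ\phi_E-M_E$ be regular at the finitely many points of $Y_0(N)$ above $O$, and that $M_E$ be regular on the rest of $Y_0(N)$. The approximation theorem for the Dedekind ring $\Q[Y_0(N)]$ provides such a function.

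Now $H_E+\kappa\overline{\cE_E}$ is holomorphic on $\h$ and meromorphic at the cusps, which gives the analytic assertions. The function $H_E-\fZ_E\circ\phi_E$ equals $R\circ\phi_E-M_E$ above $O$, and it equals $-M_E$ elsewhere. Both of these are defined over $\Q$.
\end{proof}

\begin{lemma}\label{lem:add}
The function $\fZ_E(P_1+\dots+P_n)-\fZ_E(P_1)-\dots-\fZ_E(P_n)$ is equivariant on $E(\Qb)^n$.
\end{lemma}

\begin{proof}
By induction we may take $n=2$. If one of $P_1$, $P_2$, $P_1+P_2$ is $O$, the value is $0$. Otherwise the additive terms in \eqref{Z} cancel, and the classical formula
\begin{equation}\label{add}
\zeta(\z_1+\z_2)-\zeta(\z_1)-\zeta(\z_2)=\frac12\cdot\frac{\wp'(\z_1)-\wp'(\z_2)}{\wp(\z_1)-\wp(\z_2)}
\end{equation}
shows that the value is half the slope of the chord, or tangent, through $P_1$ and $P_2$.
\end{proof}

\subsection{Transcendence}
We use the Schneider--Lang criterion \cite[Chapter III, \S1]{La} in the following form. \emph{Let $k$ be a number field, and let $f_1,\dots,f_n$ be meromorphic functions of finite order on $\C$, two of which are algebraically independent. If the ring $k[f_1,\dots,f_n]$ is stable under differentiation, then there are only finitely many points at which all the $f_j$ are regular and take values in $k$.}

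\begin{lemma}\label{lem:trans}
If $P\in E(\Qb)$ has infinite order and its complex conjugate is $\pm P$, then $\fZ_E(P)$ is transcendental.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:add} we may replace $P$ by $2P=P\pm\overline P$. Then $P$ is represented by a number $\alpha$ which is real or purely imaginary. Since $\Lambda_E$ is stable under conjugation, it contains some $\lambda_0\ne0$ on the line $\R\alpha$. Let $\sigma_E$ be the Weierstrass $\sigma$-function, and put
\[
\eta(\z):=S\z+\kappa\bar\z,\qquad
\Phi(\z):=Ce^{-\eta(\alpha)\z}\,\frac{\sigma_E(\z+\alpha)}{\sigma_E(\z)},
\]
with $C$ chosen so that $\Phi(2\alpha)=1$. For $\lambda\in\Lambda_E$, the number $\eta(\lambda)$ is the quasi-period of $\zeta$, and so $\sigma_E(\z+\lambda)=\pm e^{\eta(\lambda)(\z+\lambda/2)}\sigma_E(\z)$. Hence $\Phi(\z+\lambda)=\psi(\lambda)\Phi(\z)$, where
\[
\psi(\lambda)=e^{\eta(\lambda)\alpha-\eta(\alpha)\lambda}
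=e\left(\frac{\operatorname{Im}(\bar\lambda\alpha)}{\area(\C/\Lambda_E)}\right).
\]
We have $\psi(\lambda_0)=1$, and $\psi$ has infinite image because $\alpha\notin\Q\Lambda_E$. Thus $\Phi$ takes infinitely many values on a general fiber of $\wp$, so $\wp$ and $\Phi$ are algebraically independent. By \eqref{add},
\[
\frac{\Phi'(\z)}{\Phi(\z)}=\fZ_E(P)+\frac12\cdot\frac{\wp'(\z)-\wp'(\alpha)}{\wp(\z)-\wp(\alpha)} .
\]
Therefore the ring generated by $\wp$, $\wp'$, $1/(\wp-\wp(\alpha))$ and $\Phi$ over $k:=\Q(\wp(\alpha),\wp'(\alpha),\fZ_E(P))$ is stable under differentiation. These four functions have finite order, and they take values in $k$ at every point of $2\alpha+\Z\lambda_0$. So $k$ is not a number field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
By Lemmas~\ref{lem:H} and \ref{lem:add}, the function $\beta(Z):=H_E(Z)-\fZ_E(\phi_E(Z))$ on divisors is equivariant. It is also odd. So \eqref{galois} shows that $\beta(Z)/\sqrt d$ is Galois invariant, which is (1). If $nP=O$ with $n\geq1$, then (1) applied to $nZ$ gives $nH_E(Z)\in\sqrt d\,\Q$. If $P$ has infinite order, then Lemma~\ref{lem:trans} applies, because $\overline P=\sgn(d)P$.
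\end{proof}

\section{Quadratic forms and vector valued modular forms}\label{sec:prelim}

Write $\Gamma:=\Gamma_0(N)$ and $\dd\mu:=\dd x\,\dd y/y^2$. For $p\mid N$ the Atkin--Lehner involution $W_p$ satisfies $W_p^*\omega=-a_E(p)\omega$. Define $\epsilon=\pm1$ by $W_N^*\omega=\epsilon\omega$, so that $E$ has root number $-\epsilon$. We fix a fundamental discriminant $\Delta$ with $\epsilon\Delta<0$, and an integer $r$ with $r^2\equiv\Delta\pmod{4N}$. For a fundamental discriminant $d$ we put
\[
\nu(d):=\prod_{p\mid(d,N)}(1-a_E(p)).
\]
This is $1$ if $(d,N)=1$, and in general it is $0$ or a power of $2$.

\subsection{Quadratic forms}
For $h\in\Z/2N\Z$ and an integer $d\equiv h^2\pmod{4N}$, let $\cQ(d,h)$ be the set of integral forms $Q=[a,b,c]$ of discriminant $D:=d\Delta$ with $N\mid a$ and $b\equiv rh\pmod{2N}$. The genus character is given by $\chi_\Delta(Q):=\leg\Delta n$ if $(a/N,b,c,\Delta)=1$, where $n$ is prime to $\Delta$ and is represented by $[a/N',b,N'c]$ for some positive $N'\mid N$. Otherwise $\chi_\Delta(Q):=0$. We use the following standard facts (see \cite[\S\S I.1, I.2, II.1]{GKZ}).

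\smallskip\noindent
(Q1) The function $\chi_\Delta$ is invariant under $\Gamma$, under the $W_p$, and under $b\mapsto-b$, and we have $\chi_\Delta(-Q)=-\epsilon\chi_\Delta(Q)$. The involution $W_p$ maps $\cQ(d,h)$ onto $\cQ(d,h')$, where $h'\equiv-h\pmod{2p}$ and $h'\equiv h\pmod{2N/p}$. In particular, it preserves $\cQ(d,h)$ if $p\mid D$.

\smallskip\noindent
(Q2) Let $d$ be fundamental, put $m:=(N,d,\Delta)$, and let $\cP(d,h)\subset\cQ(d,h)$ consist of the primitive forms. Then $\cP(d,h)/\Gamma$ maps bijectively to the set of $\SL_2(\Z)$-classes of primitive forms of discriminant $D$. The support of $\chi_\Delta$ in $\cQ(d,h)$ is the disjoint union of the images of $\cP(d,h)$ under the $W_{m'}$ with $m'\mid m$.

This is the Proposition in \cite[\S I.1]{GKZ}. Indeed, for a prime $\ell$, the number $D/\ell^2$ is a discriminant exactly when $\ell\mid(d,\Delta)$. So the support consists of the forms with $(a/N,b,c)=1$, which are classified there, and their invariant $(N,b,ac/N)$ equals $m$.

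\smallskip\noindent
(Q3) Suppose also that $D<0$, and let $\cO$ be the order of discriminant $D$ in $K:=\Q(\sqrt D)$. Write $z_Q\in\h$ for the root of $Q(z,1)$. As $Q$ runs over the positive forms in $\cP(d,h)/\Gamma$, the points $z_Q\in Y_0(N)$ are the pairs $(A,A[\mathfrak n])$, where $A$ is an elliptic curve with endomorphism ring $\cO$ and $\mathfrak n=(N,\frac{-rh+\sqrt D}{2})$. The group $\Gal(\Qb/K)$ acts on them through $\Pic(\cO)$, which acts simply transitively by composition of forms. As a character of $\Pic(\cO)$, the genus character cuts out the extension $K(\sqrt\Delta)=K(\sqrt d)$.

\subsection{The theta kernel}
The Weil representation $\rho_\epsilon$ of $\operatorname{Mp}_2(\Z)$ on $\C[\Z/2N\Z]$ is given on the standard generators by
\[
\rho_\epsilon(T)\e_h=e\left(\frac{\epsilon h^2}{4N}\right)\e_h,\qquad
\rho_\epsilon(S)\e_h=\frac{e(-\epsilon/8)}{\sqrt{2N}}\sum_{h'}e\left(-\frac{\epsilon hh'}{2N}\right)\e_{h'} .
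\]
For $Q=[a,b,c]$ of discriminant $D$ we put
\[
Q_z:=\frac{a|z|^2+bx+c}{y},\qquad t:=\frac{\pi v}{N|\Delta|},\qquad k_Q(t,z):=tQ_ze^{-t(Q_z^2+D)} .
\]
Note that $(Q\circ\gamma)_z=Q_{\gamma z}$ for $\gamma\in\SL_2(\R)$. The series
\begin{equation}\label{theta}
\Theta(\tau,z):=\frac{\epsilon\sqrt{-\Delta}}{\pi}\sum_{h,d}\ \sum_{Q\in\cQ(d,h)}\chi_\Delta(Q)\,k_Q(t,z)\,q^{\epsilon d/4N}\e_h
\end{equation}
is $\Gamma$-invariant in $z$. In $\tau$ it transforms with weight $1/2$ for $\rho_\epsilon$. This is \cite[Theorem 4.1]{Bo}, twisted as in \cite{AE}; see \cite[Satz 2.8]{Ho}.

To compare with \cite{AGOR}, send the lattice vector $\left(\begin{smallmatrix}b/2N&-a/N\\c&-b/2N\end{smallmatrix}\right)$ to the form $[-Nc,b,-a]$. Then \eqref{theta} is their kernel $\Theta_{\Delta,r}(\tau,z,\varphi)$ multiplied by $\sgn(\Delta)/\sqrt{-\Delta N}$.

\subsection{Cycle integrals and heights}
For $D>0$, let $C_Q$ be the geodesic $Q_z=0$ modulo the stabilizer $\Gamma_Q$, oriented as the boundary of the region $Q_z<0$. For $\epsilon d<0$ we put
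\[
\cC_{\Delta,r}(d,h):=-\frac1{\sqrt\Delta}\sum_{Q\in\cQ(d,h)/\Gamma}\chi_\Delta(Q)\int_{C_Q}\bar\omega .
\]
The classes in $\cP(\Delta,r)$ are represented by the forms $[0,\Delta,c]$ with $c\in(\Z/\Delta\Z)^\times$, whose geodesics are vertical lines. Thus (Q2) and the usual Gauss sum identity $\sum_c\leg\Delta c\cE_E(c/|\Delta|)=\sqrt\Delta\,L(E_\Delta,1)$ give
\begin{equation}\label{birch}
\cC_{\Delta,r}(\Delta,r)=\nu(\Delta)L(E_\Delta,1).
\end{equation}

Let $g=\sum_{\epsilon d<0}b(d,h)q^{|d|/4N}\e_h$ be a weight $3/2$ newform for $\bar\rho_\epsilon$, with rational coefficients, which corresponds to $F_E$ under the Shimura correspondence. Our Petersson norms are
\[
\|F_E\|^2=\int_{\Gamma\backslash\h}|F_E|^2y^2\,\dd\mu,\qquad
\|g\|^2=\int_{\SL_2(\Z)\backslash\h}\sum_h|g_h|^2v^{3/2}\,\dd\mu .
\]

\begin{theorem}[Gross--Kohnen--Zagier, Skoruppa]\label{thm:GKZ}
For every pair $(\Delta,r)$ as above and every $(d,h)$ with $\epsilon d<0$, we have
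\[
\cC_{\Delta,r}(d,h)=8\pi\sqrt{\frac N{|\Delta|}}\cdot\frac{\|F_E\|^2}{\|g\|^2}\cdot b(\Delta,r)\,b(d,h).
\]
\end{theorem}

This expresses the adjointness of the Shimura and Shintani lifts, together with multiplicity one. See \cite[\S\S II.3, II.4]{GKZ} for $\epsilon=1$, and \cite{Sk} for the skew-holomorphic case $\epsilon=-1$. These papers use Jacobi forms; our $\|g\|^2$ is $4\sqrt N$ times the squared norm in \cite{GKZ}.

\begin{theorem}[Gross--Zagier \cite{GZ}, Cai--Shu--Tian \cite{CST}]\label{thm:GZ}
Let $\cO$ be the order of conductor $c_0$ in an imaginary quadratic field $K$, and let $X\in Y_0(N)$ have endomorphism ring $\cO$. Let $\chi\colon\Pic(\cO)\to\{\pm1\}$ be a character of exact conductor $c_0$. Assume that $\chi(\mathfrak p)\ne a_E(p)$ whenever $p\mid N$, $p\nmid c_0$ and $p\cO_K=\mathfrak p^2$. Then $L(E/K,\chi,1)=0$, and
\[
L'(E/K,\chi,1)=0\iff\sum_{\sigma\in\Pic(\cO)}\chi(\sigma)\phi_E(X)^\sigma\ \text{ is a torsion point}.
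\]
\end{theorem}

For $(c_0,N)=1$, which suffices for Theorem~\ref{thm:prime}, this is contained in \cite[Theorem 1.1]{CST}. In general it is \cite[Theorem 1.5]{CST} for $X_0(N)$, with test vector $\phi_E$. At a prime $p\mid(c_0,N)$ the quaternion algebra of that theorem is split. The Eichler order is admissible there because, locally at $p$, the two ends of the isogeny $X$ have conductors $c_0$ and $c_0/p$.

\section{The theta lift of $H_E$}\label{sec:lift}

If $\Delta=1$, we assume, as in \cite{AGOR}, that the constant terms of $H_E$ vanish at all cusps. For $\Delta\ne1$ no such assumption is needed. The lift is
\begin{equation}\label{lift}
f_E(\tau):=\int_{\Gamma\backslash\h}H_E(z)\,\Theta(\tau,z)\,\dd\mu(z).
\end{equation}
For $\epsilon d>0$, that is, for $D<0$, we define the twisted Heegner divisor
\begin{equation}\label{heegner}
Z(d,h):=\sum_{Q=[a,b,c]\in\cQ(d,h)/\Gamma}\frac{\sgn(a)\chi_\Delta(Q)}{|\Gamma_Q/\{\pm1\}|}\,[z_Q].
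\end{equation}

\begin{theorem}\label{thm:lift}
The function $f_E$ is a harmonic Maass form of weight $1/2$ for $\rho_\epsilon$. In its expansion
\begin{equation}\label{exp}
f_E(\tau)=\sum_{h,d}c_E^+(d,h)\,q^{\epsilon d/4N}\e_h
+\sum_{h,\ \epsilon d<0}c_E^-(d,h)\,\Gamma\left(\frac12,\frac{\pi|d|v}{N}\right)q^{\epsilon d/4N}\e_h
\end{equation}
we have
\[
c_E^+(d,h)=\frac{H_E(Z(d,h))}{\sqrt d}\quad(\epsilon d>0),\qquad
c_E^-(d,h)=-\epsilon\kappa\sqrt{\frac{\Delta}{\pi d}}\ \cC_{\Delta,r}(d,h)\quad(\epsilon d<0).
\]
\end{theorem}

For the proof we need to estimate $\Theta$ and the $\Gamma$-invariant $(1,0)$-forms
\[
\Sigma_{d,h}:=\sum_{Q\in\cQ(d,h)}\chi_\Delta(Q)\,e^{-t(Q_z^2+D)}\,\partial Q_z,\qquad
\partial Q_z=\frac{iQ(\bar z,1)}{2y^2}\,\dd z,
\]
at the cusps. As $N$ is squarefree, the Atkin--Lehner involutions act transitively on the cusps. By (Q1) they only permute the indices $h$, so it is enough to consider $\infty$.

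\begin{lemma}\label{lem:cusp}
Fix $v_0,y_0>0$, and let $y\geq y_0$. Each of the following holds for some $\delta>0$.
\begin{enumerate}
\item We have $\Theta(\tau,z)\ll vy^2e^{-\delta y^2/v}$, uniformly for $v\geq v_0$.
\item For $\tau$ in a fixed compact set, each derivative of $\Theta$ in $u$ and $v$ is $O(e^{-\delta y^2})$.
\item For fixed $t$, $d$, $h$, we have $\Sigma_{d,h}=(B+O(e^{-\delta y^2}))\,\dd z$ with a constant $B$, and $B=0$ unless $\Delta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|k_Q\,q^{\epsilon d/4N}|=t|Q_z|e^{-t(Q_z^2+D/2)}$, where
\begin{equation}\label{major}
Q_z=ay+\frac{Q(x,1)}y,\qquad
Q_z^2+\frac D2=a^2y^2+\frac{(2ax+b)^2}2+\frac{Q(x,1)^2}{y^2}.
\end{equation}
Summing over $c$, then $b$, then $a$, we see that the forms with $a\ne0$ contribute $O(ty^2e^{-ty^2})$.

If $a=0$, then $c$ runs over all of $\Z$ for each $b$ that occurs, and $\chi_\Delta(Q)=\leg\Delta c$. For a Schwartz function $G$, Poisson summation gives
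\begin{equation}\label{poisson}
\sum_{c\in\Z}\leg\Delta cG\left(\frac{bx+c}y\right)
=\frac{y\sqrt\Delta}{|\Delta|}\sum_{n\in\Z}\leg\Delta n\widehat G\left(\frac{ny}{|\Delta|}\right)e\left(\frac{nbx}{|\Delta|}\right).
\end{equation}
Take $G(s)=tse^{-ts^2}$, so that $\widehat G(w)=-i\pi^{3/2}t^{-1/2}we^{-\pi^2w^2/t}$. The term $n=0$ vanishes, and \eqref{poisson} is $O(t^{1/2}y^2e^{-\pi^2y^2/(2\Delta^2t)})$. The remaining factor has absolute value $e^{-tb^2/2}$, which is summable over $b$. This proves (1).

The same argument proves (2), since differentiation replaces $G$ by an odd polynomial times $e^{-ts^2}$. In (3) the forms with $a\neq0$ are estimated as before. For $a=0$ we use \eqref{poisson} with $G(s)=(b+is)e^{-t(s^2+b^2)}$, and we divide by $2y$. The term $n=0$ is then independent of $z$, and it is absent unless $\Delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
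At each cusp $H_E$ is $O(e^{Cy})$ for some $C$. By Lemma~\ref{lem:cusp}, the integral \eqref{lift} defines a smooth function which transforms like $\Theta$. Moreover, as $v\to\infty$,
\begin{equation}\label{growth}
f_E(\tau)\ll v\int_0^\infty e^{Cy-\delta y^2/v}\,\dd y\ll e^{C'v}.
\end{equation}
The coefficient of $q^{\epsilon d/4N}\e_h$ in $f_E$ is $c(t):=\epsilon\sqrt{-\Delta}\,I(t)/\pi$, where
\[
I(t):=\int_{\Gamma\backslash\h}H_E(z)\sum_{Q\in\cQ(d,h)}\chi_\Delta(Q)k_Q(t,z)\,\dd\mu .
\]

\smallskip\noindent\emph{The case $D<0$.}
Let $\varrho$ be the hyperbolic distance from $z$ to $z_Q$. Then $Q_z=\sgn(a)\sqrt{|D|}\cosh\varrho$. Since $H_E(z)\ll\exp(C''e^{\varrho})$, we may unfold $I(t)$. The mean of the harmonic function $H_E$ over any circle around $z_Q$ is $H_E(z_Q)$, and so
\begin{align*}
\int_\h H_E\,k_Q\,\dd\mu
&=\sgn(a)H_E(z_Q)\cdot2\pi t\sqrt{|D|}\int_0^\infty e^{-t|D|\sinh^2\varrho}\cosh\varrho\,\sinh\varrho\,\dd\varrho\\
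&=\sgn(a)H_E(z_Q)\cdot\frac{\pi}{\sqrt{|D|}} .
\end{align*}
Hence $c(t)=H_E(Z(d,h))/\sqrt d$.

\smallskip\noindent\emph{The case $D\geq0$.}
The function $s=Q_z$ satisfies $4y^2|s_z|^2=s^2+D$ and $4y^2s_{z\bar z}=2s$. Therefore
\[
\dd\big(e^{-t(s^2+D)}\partial s\big)=is\big(1-t(s^2+D)\big)e^{-t(s^2+D)}\,\dd\mu=i\,\frac{\partial k_Q}{\partial t}\,\dd\mu .
\]
Stokes' theorem and the relation $\bar\partial H_E=-\kappa\bar\omega$ now give
\[
I'(t)=-i\int_{\Gamma\backslash\h}H_E\,\dd\Sigma_{d,h}=i\kappa\int_{\Gamma\backslash\h}\Sigma_{d,h}\wedge\bar\omega .
\]
There are no boundary terms, since by Lemma~\ref{lem:cusp}~(3) a cusp contributes a multiple of $B$ times the constant term of $H_E$.

By \eqref{major}, the sum of the absolute values of the terms of $\Sigma_{d,h}$ grows at most polynomially at the cusps, while $F_E$ decays exponentially. So we may unfold the last integral. We have $\partial Q_z\wedge\bar\omega=\dd Q_z\wedge\bar\omega$, and we integrate first along the level curves of $Q_z$:
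\[
I'(t)=i\kappa e^{-tD}\sum_{0\ne Q\in\cQ(d,h)/\Gamma}\chi_\Delta(Q)\int_\R e^{-ts^2}\bigg(\int_{\Gamma_Q\backslash\{Q_z=s\}}\bar\omega\bigg)\dd s .
\]
If $D=0$, the level curves are closed horocycles around a cusp. The inner integral vanishes, and so $c(t)$ is constant. If $D>0$, the level curves are either loops homotopic to $C_Q$ or arcs joining the same two cusps as $C_Q$. The inner integral is then $\int_{C_Q}\bar\omega$ for every $s$, and we obtain
\[
c'(t)=\epsilon\kappa|\Delta|\,\cC_{\Delta,r}(d,h)\,\frac{e^{-tD}}{\sqrt{\pi t}} .
\]
Thus $c(t)=c_E^+(d,h)+c_E^-(d,h)\Gamma(\frac12,tD)$, with some constant $c_E^+(d,h)$ and the stated value of $c_E^-(d,h)$. Note that $tD=\pi|d|v/N$.

\smallskip
We have proved \eqref{exp}. Each of its terms is annihilated by the weight $1/2$ Laplacian, and hence so is $f_E$. Finally, for $\epsilon d<0$ the bound \eqref{growth} gives $c(t)\ll e^{(C'-\pi|d|/2N)v}$. Letting $v\to\infty$, we find that $c_E^+(d,h)=0$ for all but finitely many such $d$.
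\end{proof}

\section{The general form of Theorem~\ref{thm:prime} and its proof}\label{sec:general}

We keep the notation of Sections~\ref{sec:prelim} and \ref{sec:lift}. The following is \cite[Theorem 5.1]{AGOR}, where the coefficients are indexed by $\epsilon d$ instead of $d$.

\begin{theorem}\label{thm:general}
The harmonic Maass form $f_E$ satisfies $\xi_{1/2}f_E\ne0$ if and only if $\nu(\Delta)L(E_\Delta,1)\ne0$. Assume that this holds. Then $\xi_{1/2}f_E=\|g_E\|^{-2}g_E$ for a rational multiple $g_E$ of $g$, and every fundamental discriminant $d\equiv h^2\pmod{4N}$ satisfies the following.
\begin{enumerate}
\item[(i)] If $\epsilon d<0$, then
\[
\nu(d)L(E_d,1)=8\pi^2\|F_E\|^2\|g_E\|^2\sqrt{\frac{|d|}N}\cdot c_E^-(d,h)^2 .
\]
\item[(ii)] If $\epsilon d>0$, then
\[
\nu(d)L'(E_d,1)=0\iff c_E^+(d,h)\in\Qb\iff c_E^+(d,h)\in\Q .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from allowing $d=1$, this differs from the printed statement in three places. Each change is necessary.

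(a) The condition $\xi_{1/2}f_E\ne0$ is implicit in \cite{AGOR}, where it is required that $\xi_{1/2}f_E=\|g_E\|^{-2}g_E$.

(b) We divide the lift by $\pm\sqrt{-\Delta N}$ instead of $\sqrt{|\Delta|N}$. Otherwise the coefficients in question would be purely imaginary for $\Delta>0$.

(c) The factor $\nu(d)$ is missing in \cite{AGOR}. It equals $1$ when $(d,N)=1$, and it affects (ii) only when it is $0$. In that case it cannot be omitted (see Section~\ref{sec:ex}).
\end{remark}

\begin{remark}
In \cite{AGOR} the constant terms at the cusps are subtracted from $H_E$ before lifting. The cusps map to rational torsion points, at which $\fZ_E$ is rational by Lemma~\ref{lem:add}. So these constants are rational, and they can be absorbed into $M_E$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Central values.} By \eqref{xi}, \eqref{Z} and Theorems~\ref{thm:GKZ} and \ref{thm:lift}, we have
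\[
\xi_{1/2}f_E=2\epsilon\deg(\phi_E)\,b(\Delta,r)\,\|g\|^{-2}g .
\]
For $\epsilon d<0$, Theorem~\ref{thm:GKZ} and \eqref{birch}, with $(d,h)$ in place of $(\Delta,r)$, give
\begin{equation}\label{wald}
\nu(d)L(E_d,1)=8\pi\sqrt{\frac N{|d|}}\cdot\frac{\|F_E\|^2}{\|g\|^2}\cdot b(d,h)^2 .
\end{equation}
The case $(d,h)=(\Delta,r)$ proves the first assertion, and we may put $g_E:=g/(2\epsilon\deg(\phi_E)b(\Delta,r))$. Now rescale $g$ to be $g_E$. Then \eqref{xi} reads $b(d,h)=-\|g_E\|^2\sqrt{\pi|d|/N}\,c_E^-(d,h)$, and \eqref{wald} becomes (i).

\smallskip\noindent
\emph{Central derivatives.} Let $\epsilon d>0$, and let $m$, $K$ and $\cO$ be as in (Q2) and (Q3). Let $\chi$ be the character $\sigma\mapsto\sigma(\sqrt d)/\sqrt d$ of $\Gal(\Qb/K)$. Write $Z:=Z(d,h)$. Let $Z^+$ be the part of \eqref{heegner} which comes from positive forms, and let $Y$ be the part which comes from primitive positive forms. Complex conjugation on $Y_0(N)$ is induced by $z\mapsto-\bar z$, which replaces $b$ by $-b$. So (Q1) and (Q2) give
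\begin{equation}\label{decomp}
Z=Z^++\epsilon\overline{Z^+},\qquad\overline{Z^+}=W_NZ^+,\qquad Z^+=\prod_{p\mid m}(1+W_p)\,Y .
\end{equation}
By (Q3), the divisor $Y$ is a nonzero rational multiple of $\sum_{\sigma\in\Pic(\cO)}\chi(\sigma)[X^\sigma]$, for a point $X$ with endomorphism ring $\cO$. The $W_p$ are defined over $\Q$, so $Z$ satisfies \eqref{galois} for $\sigma\in\Gal(\Qb/K)$. It also does so for complex conjugation, because $\overline Z=\epsilon Z=\sgn(d)Z$. Hence Theorem~\ref{thm:div} applies to the integral divisor $6Z$. In view of Theorem~\ref{thm:lift}, it remains to show that
\begin{equation}\label{goal}
\phi_E(Z)=0\ \text{ in }E(\Qb)\otimes\Q\iff\nu(d)L'(E_d,1)=0 .
\end{equation}

The cusps map to torsion points by the Manin--Drinfeld theorem, so $\phi_E\circ W_p=-a_E(p)\phi_E$ modulo torsion. If $\nu(d)=0$, then $a_E(p)=1$ for some $p\mid(d,N)$. Since $W_pZ=Z$ by (Q1), we get $\phi_E(Z)=0$, as required.

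Now let $\nu(d)\ne0$. Since also $\nu(\Delta)\neq0$, we have $a_E(p)=-1$ for all $p\mid(d\Delta,N)$. By \eqref{decomp}, $\phi_E(Z)$ is then a power of $2$ times $\phi_E(Y)$. We check the hypotheses of Theorem~\ref{thm:GZ}. The representation of $\Gal(\Qb/\Q)$ induced from $\chi$ is $\leg d\cdot\oplus\leg\Delta\cdot$. Its conductor is $|d\Delta|$, so $\chi$ has the same conductor $c_0$ as $\cO$. Moreover,
\[
L(E/K,\chi,s)=L(E_d,s)L(E_\Delta,s).
\]
Suppose that $p\mid N$, $p\nmid c_0$ and $p\cO_K=\mathfrak p^2$. Then $p$ divides exactly one of $d$ and $\Delta$. The other one is a square modulo $4p$, and hence a square in $\Q_p$. Therefore $\chi(\mathfrak p)=1\ne a_E(p)$.

Thus Theorem~\ref{thm:GZ} applies. As $L(E_\Delta,1)\ne0$, it gives $L(E_d,1)=0$. It then shows that $\phi_E(Y)=0$ in $E(\Qb)\otimes\Q$ exactly when $L'(E_d,1)L(E_\Delta,1)=0$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
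Here $\epsilon=1$. The scalar valued form is the sum of the components of $f_E(4p\tau)$, which has weight $1/2$ on $\Gamma_0(4p)$ by the standard dictionary of \cite[\S5]{EZ}. Its expansions at the cusps are linear combinations of components of $f_E$ at arguments $A\tau+A'$ with rational $A>0$ and $A'$. So it is a harmonic Maass form. The substitution $Q\mapsto-Q$ in \eqref{theta} shows that $c_E^\pm(d,-h)=c_E^\pm(d,h)$. If $\leg dp=1$, we therefore have $c_E^\pm(d)=2c_E^\pm(d,h)$ and $\nu(d)=1$, and Theorem~\ref{thm:general} gives both claims.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The curve $E\colon y^2=4x^3-4x+1$ has conductor $37$, and $E(\Q)$ is generated by $P=(0,1)$. By Theorem~\ref{thm:div}~(1) and Lemma~\ref{lem:add}, the coefficient $c_E^+(1)$ lies in $\Q+\Q\,\fZ_E(P)$. The lattice $\Lambda_E$ is spanned by $2.9934\ldots$ and $2.4513\ldots i$, and one of $\pm P$ corresponds to $0.9295\ldots+1.2256\ldots i$. This gives
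\[
|\fZ_E(P)|=0.28176\ldots .
\]
Up to sign, this is the entry for $d=1$ in the tables of \cite{AGOR,Br}.
\end{example}

\begin{example}
Let $E=X_0(11)$, so that $a_E(11)=1$ and $\epsilon=-1$, and take $(d,h)=(-11,11)$. Then $\nu(d)=0$. Since $h\equiv-h\pmod{22}$, the substitution $Q\mapsto-Q$ gives $c_E^+(-11,11)=0$ for every $\Delta$. On the other hand, $E_{-11}$ has conductor $121$ and $L(E_{-11},1)\neq0$. Its functional equation gives
\[
L'(E_{-11},1)=\left(\gamma+\log\frac{2\pi}{11}\right)L(E_{-11},1)\ne0,
\]
where $\gamma$ is Euler's constant. So Theorem~\ref{thm:general}~(ii) would be false without the factor $\nu(d)$.
\end{example}

\end{document}
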